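\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}^2}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\ve{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of 3D DKG]{On Singularities of Large Solutions of the 3D Charge Critical Dirac-Klein-Gordon System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth solutions of the Dirac-Klein-Gordon system in $\R^{1+3}$ with arbitrary masses, arbitrarily large charge and no symmetry. We prove that a point is regular if, in its backward light cone, the meson field obeys the scale invariant bound $|\phi|\le C/|x-x(t)|$. Here $C$ is arbitrary and $x(t)$ is any curve whose speed stays below a constant less than one. This rules out self-similar collapse. It also rules out the collapse of a subluminal bubble with a Coulomb-type tail, at any rate and whether or not the bubble radiates. The main step is a Liouville theorem for the massless system.
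\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns large solutions of the Dirac-Klein-Gordon (DKG) system
\[
(-i\gamma^\mu\p_\mu+M)\psi=\phi\psi,\qquad (\p_t^2-\Delta+m^2)\phi=\psi^\dagger\gamma^0\psi,\qquad M,m\ge0,
\]
for a spinor $\psi:\R^{1+3}\to\mathbb C^4$ and a real meson field $\phi$. The matrices $\beta=\gamma^0$ and $\alpha^j=\gamma^0\gamma^j$ are Hermitian, anticommute, and square to the identity. With
\[
L=\p_t+\alpha\cdot\nabla,\qquad \Box=\p_t^2-\Delta,\qquad \sigma=\phi-M,\qquad \rho=\la\beta\psi,\psi\ra,
\]
the system reads
\begin{equation}\label{DKG}
L\psi=i\sigma\beta\psi,\qquad (\Box+m^2)\phi=\rho .
\end{equation}
The charge $\int|\psi|^2dx$ is conserved. So is the energy, but it has no sign. The massless system
\begin{equation}\label{DKG0}
L\psi=i\sigma\beta\psi,\qquad \Box\sigma=\rho
\end{equation}
is invariant under $(\psi,\sigma)\mapsto(\lambda^{3/2}\psi,\lambda\sigma)(\lambda t,\lambda x)$, and this scaling preserves the charge. The basic question is whether a large smooth solution can concentrate its charge at a point in finite time.

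\subsection{Previous results}
In one and two dimensions the charge is subcritical and all solutions are global, by Chadam \cite{Ch} and Gr\"unrock--Pecher \cite{GP}. In three dimensions, D'Ancona, Foschi and Selberg \cite{DFS} found the full null structure and proved local well-posedness arbitrarily close to the critical space $L^2\times H^{1/2}\times H^{-1/2}$. Wang \cite{Wa} proved global existence for small critical data with one angular derivative. The small data theory was carried further by Bejenaru--Herr \cite{BH} and Candy--Herr \cite{CH1}, and recently by Borges \cite{Bo} for $M>0=m$.

Large global solutions are known for data near the Majorana class, on which $\rho$ vanishes \cite{CG,CH3}, and for a large meson field coupled to a small spinor \cite{CDLZ}. For general large data, Candy and Herr \cite{CH2} showed that a solution is global if it stays bounded in a critical space with angular regularity and also has a finite critical $L^4_{t,x}$ norm. The second assumption excludes concentration from the start. We know of no earlier result that rules out a concentration mechanism for large solutions without symmetry.

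\subsection{Statement of the main result}
Fix $v<1$. A curve $x(t)$ is \emph{admissible} if it is Lipschitz with $|x'|\le v$. We write $d(t,x)=|x-x(t)|$. For a smooth solution on $[0,T)\times\R^3$, a point $(T,x_0)$ is \emph{regular} if it has a neighborhood in whose part $t<T$ all derivatives of $\psi$ and $\phi$ are bounded.

\begin{theorem}\label{main}
Let $M,m\ge0$, and let $(\psi,\phi)$ be a smooth solution of \eqref{DKG} on $[0,T)\times\R^3$ with $C_c^\infty$ data. Suppose that for some constant $C_0$ and some admissible curve with $x(T)=x_0$,
\begin{equation}\label{hyp}
|\phi(t,x)|\le \frac{C_0}{|x-x(t)|}\qquad\text{when } |x-x_0|<T-t .
\end{equation}
Then $(T,x_0)$ is regular. In particular, the solution extends smoothly past $T$ if, for some admissible curve,
\[
|\phi(t,x)|\le \frac{C_0}{|x-x(t)|}+\frac{C_0}{T-t}\qquad\text{on }[0,T)\times\R^3 .
\]
\end{theorem}

No smallness is assumed, and nothing is assumed about $\psi$ or about derivatives of $\phi$. The bound \eqref{hyp} holds for a bounded self-similar or discretely self-similar profile. It also holds for a bubble $\lambda(t)^{-1}\Phi(t,(x-x(t))/\lambda(t))$ with $|\Phi(t,y)|\lesssim\la y\ra^{-1}$, whatever the rate $\lambda(t)$. The profile $\Phi$ may depend on $t$ in any way, and may carry a Coulomb tail and outgoing radiation. The criterion is of the type proved for axisymmetric Navier--Stokes flows in \cite{CSTY,KNSS}.

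Let $E$ be the retarded fundamental solution of $\Box$. Theorem \ref{main} is a consequence of the following Liouville theorem.

\begin{theorem}\label{liou}
Let $\psi\in C((-\infty,0];L^2)$ solve $L\psi=i\sigma\beta\psi$ with $\sigma=E*\rho$. Suppose that $\sigma$ is bounded on bounded time intervals and that $|\sigma|\le C_0/d$ for an admissible curve. Suppose also that there is no incoming radiation, that is, $e^{t\alpha\cdot\nabla}\psi(t)\rightharpoonup0$ in $L^2$ as $t\to-\infty$. Then $\psi=0$.
\end{theorem}

We do not prove unconditional global regularity. Theorem \ref{main} leaves open singularities made of several bubbles, and singularities whose speed approaches that of light.

\subsubsection{Overview of the main difficulties}
The first difficulty is that there is no coercive energy and no Morawetz inequality. The only simple obstruction to bubbling is a Pohozaev identity for \emph{static} solutions of \eqref{DKG0}. We must therefore show that a bubble with arbitrary time dependence is static.

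The second is that no Sobolev norm of $\phi$ is conserved. A bubble could radiate forever while the energy of the spinor tends to $-\infty$. Excluding this needs an energy identity, and hence one full derivative more than the charge provides.

The third is that the Coulomb tail of $\phi$ is large at every scale. It changes the decay rates of $\psi$ and cannot be treated as a perturbation.

\subsubsection{Strategy of proof}
We follow the compactness and rigidity scheme of Kenig--Merle \cite{KM}, with a selection of scales as in \cite{KTV}. A counterexample to Theorem \ref{liou} of least charge is compact modulo scaling and translation. A Carleman estimate shows that its scale varies slowly. We then prove that it is smooth, and use the energy identity to reach a solution that emits no radiation.

Near spatial infinity, such a solution obeys a second order ODE in a Hilbert space. The leading coefficients of its expansion are conserved, and they fix the scale and the center. A second Carleman estimate shows that the solution is static.

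Several ideas come from elsewhere. Nonradiative solutions and exterior cones are central in the work of Duyckaerts, Kenig and Merle \cite{DKM}. Unique continuation from infinity is used to prove stationarity by Alexakis--Schlue \cite{AS}; see also \cite{ASh}, and \cite{AN} for the abstract ODE. Our bilinear estimates are proved on light cones, in the spirit of Eardley--Moncrief \cite{EM}. A different physical space approach to the Dirac null form is given in \cite{Li}.

\subsection{Outline}
Section \ref{s2} fixes notation and recalls known estimates. Section \ref{s3} defines the function spaces, and Section \ref{s4} proves the bilinear estimates. Section \ref{s5} constructs compact solutions, and Section \ref{s6} removes their radiation. Theorem \ref{liou} is proved in Section \ref{s7}. The last section restores the masses and proves Theorem \ref{main}.

\section{Notations and Preliminaries}\label{s2}

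Points of $\R^{1+3}$ are written $z=(t,x)$. The Minkowski product is $z\cdot z'=tt'-x\cdot x'$, and $I^\pm$, $J^\pm$ denote the open and closed light cones. The letter $e$ denotes a future unit timelike vector. Constants may depend on $v$, on $C_0$ and on an upper bound for the charge. We have
\[
E*F(t,x)=\frac1{4\pi}\int_0^\infty\!\!\int_{\S}F(t-r,x+r\omega)\,r\,d\omega\,dr,
\]
and we write $E^{adv}$ for the advanced solution. The local conservation law is
\begin{equation}\label{cons}
\p_t|\psi|^2+\operatorname{div}\la\alpha\psi,\psi\ra=2\operatorname{Re}\la L\psi,\psi\ra .
\end{equation}
The term $i\sigma\beta\psi$ with $\sigma$ real does not contribute to the right side.

A \emph{free wave} is an $L^2$ solution of $Lw=0$. It can be written as
\[
w=\int_{\S}\p_sg(t-x\cdot\omega,\omega)\,d\omega,\qquad \|g\|_{L^2(\R\times\S)}=c\|w(0)\|_{L^2},
\]
where $g$ is its radiation field \cite{Fr}. Cutting $g$ at $s=0$ gives an orthogonal splitting
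\begin{equation}\label{split}
w=w_++w_-,\qquad w_\pm=0\ \text{ in } I^\pm(0).
\end{equation}

Let $H^{s,b}$ and $H^{s,b}_D$ be the Bourgain spaces with weights $\la\xi\ra^s\la|\tau|-|\xi|\ra^b$ and $\la\xi\ra^s\la\tau+\alpha\cdot\xi\ra^b$. By \cite{DFS}, for each small $\ve>0$ and for $b>\frac12$ close enough to $\frac12$,
\begin{equation}\label{dfs}
\begin{aligned}
\|\sigma\beta\psi\|_{H_D^{\ve,b-1+}}&\lesssim\|\sigma\|_{H^{1/2+\ve,b}}\|\psi\|_{H_D^{\ve,b}},\\
\|\la\beta\psi,\chi\ra\|_{H^{-1/2+\ve,b-1+}}&\lesssim\|\psi\|_{H_D^{\ve,b}}\|\chi\|_{H_D^{\ve,b}} .
\end{aligned}
\end{equation}
Moreover, the symbol of $\la\beta\cdot,\cdot\ra$ on two half waves is bounded by the angle between their directions of propagation. We shall use the consequence
\begin{equation}\label{dfs0}
\|\la\beta\psi,\psi\ra\|_{H^{-1/2-\ve,b-1}}\lesssim\|\psi\|_{H_D^{0,1}}^2 .
\end{equation}
To see this, consider output frequency $N$. Inputs of frequency at most $N^{10}$ are covered by \eqref{dfs}. Inputs of frequency $N'>N^{10}$ either make an angle $\lesssim N/N'$ or produce modulation $\gtrsim N'$. By Bernstein's inequality they contribute a negative power of $N'$.

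\begin{lemma}\label{carl}
Let $\varphi=|x|^2-ct^2$ with $0<c<1$. Let $\kappa>0$ and $0<T'<T$. Suppose that $u\in L^2$ solves $Lu=Vu$ for $|t|<T$, is supported in $|x|\le R$, and that $|V|\le\Lambda$ on $\{\varphi\ge\kappa\}$. Then for every $\ve>0$,
\[
\|u\|_{L^2(\varphi\ge3\kappa,\,|t|\le T')}\le C\|u\|_{L^2(\varphi\ge\kappa,\,|t|\ge T')}+\ve\|u\|_{L^2},
\]
where $C$ depends only on $c,\kappa,T,T',R,\Lambda,\ve$.
\end{lemma}

\begin{proof}
The level sets of $\varphi$ in $\{\varphi>0\}$ are strongly pseudoconvex for $\Box$. Put $\Phi=e^{k\varphi}$ with $k$ large. H\"ormander's theorem \cite[\S\S28.2--28.3]{Ho} gives
\[
\tau^{1/2}\big(\|\nabla_{t,x}u\|+\tau\|u\|\big)\lesssim\|e^{\tau\Phi}\Box e^{-\tau\Phi}u\|
\]
for large $\tau$ and for $u$ supported in a fixed compact subset of $\{\varphi>0\}$.

As in \cite{ST}, we apply this to a cutoff of $(\tau^2-\Delta_{t,x})^{-1/2}u$. The commutator has order zero and is absorbed. Since $\Box=(\p_t-\alpha\cdot\nabla)L$, we obtain
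\[
\tau^{1/2}\|e^{\tau\Phi}u\|\lesssim\|e^{\tau\Phi}Lu\| .
\]
Now cut off the given solution in the regions $\kappa\le\varphi\le2\kappa$ and $T'\le|t|\le T$. Absorb $V$ and take $\tau$ large.
\end{proof}

\section{Function Spaces}\label{s3}

A \emph{clock} is a function $\theta\in L^\infty(\R^{1+3})$ such that $\p_e\theta\ge0$ in distributions for all $e$. The matrix valued measure $A_\theta=\p_t\theta+\alpha\cdot\nabla\theta$ is then nonnegative. We define
\begin{align*}
\|\sigma\|_Y&=\inf\{\operatorname{osc}\theta:\ \p_e\theta\ge|\sigma|\text{ for all }e\},\\
\|\psi\|_X^2&=\sup\Big\{\int\la A_\theta\psi,\psi\ra:\ \theta\text{ a smooth clock},\ \operatorname{osc}\theta\le1\Big\}.
\end{align*}
We let $\|f\|_N^2$ be the infimum of $\int\nu$ over all $\nu\in L^1$ for which some clock with $\operatorname{osc}\theta\le1$ satisfies
\[
2|\la f,\xi\ra|\le\la A_\theta\xi,\xi\ra+\nu\qquad\text{for all }\xi\in\mathbb C^4 .
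\]
For a set $\Omega$ we write $\|\sigma\|_{Y(\Omega)}=\|1_\Omega\sigma\|_Y$, and similarly for $X$ and $N$.

These norms are invariant under translations and under the scaling of \eqref{DKG0}. They do not increase under mollification or under multiplication by scalar functions of modulus at most one. They are lower semicontinuous under convergence in $L^1_{loc}$. By the coarea formula, $\|\psi\|_X^2$ is the largest flux of $\psi$ through a spacelike surface. Clocks depending only on $t$ show that
\[
\|\sigma\|_Y\le\|\sigma\|_{L^1L^\infty},\qquad \|f\|_N\le\|f\|_{L^1L^2}.
\]
For continuous $\sigma$ of compact support,
\begin{equation}\label{curves}
\|\sigma\|_Y=\sup_\gamma\int_\gamma|\sigma|\,d\tau,
\end{equation}
where $\gamma$ runs over timelike curves and $\tau$ is proper time. Indeed, the supremum over curves that end at $z$ is a clock.

\begin{lemma}\label{basic}
We have
\[
\int|\la f,\psi\ra|\le\|f\|_N\|\psi\|_X,\qquad \|\sigma\beta\psi\|_N\le\|\sigma\|_Y\|\psi\|_X .
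\]
Suppose that $\Omega$ contains every causal segment joining one of its points to $\{t=t_0\}$. If $\psi\in X(\Omega)$ solves $L\psi=i\sigma\beta\psi+f$ with $\sigma$ real, then
\begin{equation}\label{en}
\|\psi\|_{X(\Omega)}\lesssim\|\psi(t_0)\|_{L^2(\Omega\cap\{t=t_0\})}+\|f\|_{N(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=p_0+\alpha\cdot p>0$. Then $\beta A^{-1}\beta=A/(p_0^2-|p|^2)$. Hence
\[
|\sigma\la\beta\xi,\xi'\ra|\le\la A\xi,\xi\ra^{1/2}\la A\xi',\xi'\ra^{1/2}\qquad\text{when }\sigma^2\le p_0^2-|p|^2 .
\]
The first two bounds follow by applying this, and the definition of $N$, to the absolutely continuous part of $A_\theta$. One passes from smooth clocks to general ones by Fatou's lemma. For \eqref{en}, multiply \eqref{cons} by $\sup\theta-\theta$ when $t>t_0$ and by $\theta-\inf\theta$ when $t<t_0$. Then integrate over $\Omega$.
\end{proof}

We record three examples. The clock $\arcsin(t/|x|)$, extended by constants, gives
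\begin{equation}\label{ext}
\big\||x|^{-1}\big\|_{Y(|t|<|x|)}\le\pi,\qquad \big\||x|^{-1}\big\|_{Y((1-\delta)|x|<|t|<|x|)}\lesssim\delta^{1/2}.
\end{equation}
Next, consider the shell $||x|-|t||\le A$, $t\le-R$, with $R\ge2A$. Add a smooth step function of $(t+|x|)/A$ to $R/|t|$, and multiply by $(A/R)^{1/2}$. This clock gives
\begin{equation}\label{shell}
\big\||t|^{-1}\big\|_{Y(\text{shell})}\lesssim(A/R)^{1/2}.
\end{equation}
Finally, a truncation of $t/(\lambda+|x|)$ gives
\begin{equation}\label{mor}
\int_{|t|\le(1-\delta)|x|+C\lambda}\frac{|\psi||\chi|}{\lambda+|x|}\lesssim_{\delta,C}\|\psi\|_X\|\chi\|_X .
\end{equation}

\section{Null Structure and Bilinear Estimates}\label{s4}

\subsection{The null form on a light cone}
Fix $z=(t,x)$ and parametrize its backward cone by $(t-r,x+r\omega)$. Put
\[
\Pi_\pm=\tfrac12(1\pm\alpha\cdot\omega),\qquad g=\Pi_+\psi,\qquad b=\Pi_-\psi .
\]
The flux through the cone is $2\iint|rg|^2\,dr\,d\omega$, so $g$ is controlled by $\|\psi\|_X$. Since $\beta$ exchanges $\Pi_+$ and $\Pi_-$, we have
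\[
\la\beta\psi,\psi'\ra=\la\beta g,b'\ra+\la\beta b,g'\ra .
\]
Let $B$ be a unit ball in $\R^{1+3}$. Let $F_R$ be the restriction of $|\la\beta\psi,\psi'\ra|$ to points at time distance $\sim R$ from $z$. Cauchy--Schwarz on each cone, followed by integration in $z$, gives
\begin{equation}\label{L2}
\|E*F_R\|_{L^2(B)}\lesssim\min(R^{1/2},R^{-1/2})\,\|\psi\|_X\|\psi'\|_X .
\end{equation}

The operator $D=\alpha\cdot\nabla_\omega-\alpha\cdot\omega$ on $\S$ is skew adjoint and elliptic. It anticommutes with $\beta$ and with $\alpha\cdot\omega$. It is invertible, because $-(\alpha\cdot\omega)D$ is the spin--orbit operator, whose eigenvalues are the nonzero integers. Applying $\Pi_-$ to $L\psi$ gives
\begin{equation}\label{transport}
\p_r(rb)=Dg-r\Pi_-L\psi .
\end{equation}
Put $G(r)=\int_0^rg\,dr'$. Since $\beta D$ is self adjoint,
\begin{equation}\label{total}
\int_{\S}\big(\la\beta\p_rG,DG'\ra+\la\beta DG,\p_rG'\ra\big)\,d\omega=\p_r\int_{\S}\la\beta DG,G'\ra\,d\omega .
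\end{equation}

\begin{lemma}\label{key}
Let $w,w'$ be smooth free waves, and let $\Omega$ be the future of a smooth, uniformly spacelike graph $\Sigma$. Then
\[
\|E*(1_\Omega\la\beta w,w'\ra)\|_Y\lesssim\|w(0)\|_{L^2}\|w'(0)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\{t=T(y)\}$. The cone from $z\in\Omega$ meets $\Sigma$ at $r=R(\omega)$. By \eqref{transport}, $rb=DG$. Apply \eqref{total} to $G(\min(r,R(\omega)),\omega)$ and integrate in $r$. This gives
\[
4\pi E*(1_\Omega\la\beta w,w'\ra)(z)=\int_{\S}\la\beta h,D^{-1}h'\ra\,d\omega,\qquad h=\big(Rb+(\alpha\cdot\nabla_\omega R)g\big)\big|_{r=R}.
\]
As $D^{-1}$ maps $L^{4/3}$ to $W^{1,4/3}\subset L^4$, the right side is $\lesssim\|h\|_{L^{4/3}}\|h'\|_{L^{4/3}}$.

Let $\Theta(z)$ be the flux of $w$ through $\Sigma\cap J^-(z)$. This is a clock, with oscillation at most $\|w(0)\|_{L^2}^2$. Write $\nabla T=\kappa\omega+p$ with $p\perp\omega$. Then $\nabla_\omega R=-Rp/(1+\kappa)$, and the flux density is
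\[
\la(1-\alpha\cdot\nabla T)w,w\ra=(1+\kappa)\Big|b-\frac{\alpha\cdot p\,g}{1+\kappa}\Big|^2+\frac{1-|\nabla T|^2}{1+\kappa}|g|^2\ \ge\ (1+\kappa)\frac{|h|^2}{R^2}.
\]
Differentiating $\Theta$ along $e=(e_0,e')$, we get
\[
\p_e\Theta\ge\int_{\S}(e_0+e'\cdot\omega)|h|^2\,d\omega .
\]
Since $\int_{\S}(e_0+e'\cdot\omega)^{-2}d\omega=4\pi$, H\"older's inequality gives $\|h\|_{L^{4/3}}^2\lesssim\p_e\Theta$. When $w$ and $w'$ have unit charge, a constant multiple of $\Theta+\Theta'$ is the required clock.
\end{proof}

\begin{proposition}\label{bil}
Let $\Omega$ be open and causally convex, and let $\Lambda\ge1$. Then
\[
\|E*(1_\Omega\la\beta\psi,\psi'\ra)\|_Y\lesssim\Lambda\Big(\|\psi\|_{X(\Omega)}+\frac{\|L\psi\|_{N(\Omega)}}\Lambda\Big)\Big(\|\psi'\|_{X(\Omega)}+\frac{\|L\psi'\|_{N(\Omega)}}\Lambda\Big).
\]
\end{proposition}

\begin{proof}
Exhaust $\Omega$ by cutoffs, each the product of a smooth clock and a time reversed smooth clock. Such a cutoff adds $O(\|\psi\|_{X(\Omega)})$ to $\|L\psi\|_N$. After mollifying, we may therefore assume that $\psi,\psi'\in C_c^\infty$ and $\Omega=\R^{1+3}$.

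Let $f=L\psi$ and $f'=L\psi'$. Add their mollified clocks and a small multiple of $t$. We obtain a smooth function $\theta$ with uniformly spacelike level sets $\Sigma_s$, taking values in $[0,3]$ on the supports, such that
\[
\int\la A_\theta^{-1}f,f\ra\lesssim\|f\|_N^2,
\]
and likewise for $f'$. Let $w_s$ be the free wave equal to $A_\theta^{-1}f$ on $\Sigma_s$. Duhamel's formula along this foliation reads
\[
\psi=\int1_{\theta>s}\,w_s\,ds,\qquad \int\|w_s(0)\|_{L^2}^2\,ds\lesssim\|f\|_N^2 .
\]
Split $[0,3]$ into $n\sim\Lambda$ equal intervals $[s_j,s_{j+1}]$. On the $j$-th slab,
\[
\psi=v_j+\int_{s_j}^{s_{j+1}}1_{\theta>s}\,w_s\,ds,
\]
where $v_j$ is a free wave of norm at most $\|\psi\|_X$. The numbers $a_j=\int_{s_j}^{s_{j+1}}\|w_s(0)\|_{L^2}\,ds$ satisfy $\sum a_j^2\lesssim\|f\|_N^2/n$. By Lemma \ref{key}, the norm to be estimated is at most
\[
C\sum_j(\|\psi\|_X+a_j)(\|\psi'\|_X+a_j').
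\]
Cauchy--Schwarz finishes the proof.
\end{proof}

Sources in the past are controlled by the flux alone.

\begin{lemma}\label{past}
Let $P$ be a half space $\{t<t_0\}$ or a cone $I^-(p)$. Then
\[
\big\|E*(1_P|\la\beta\psi,\psi'\ra|)\big\|_{Y(P^c)}\lesssim\|\psi\|_{X(P)}\|\psi'\|_{X(P)} .
\]
\end{lemma}

\begin{proof}
By mollification, \eqref{curves} and Lemma \ref{basic}, it suffices to prove the following. For every timelike curve $\gamma\subset P^c$, the advanced potential of $d\tau|_\gamma$ is bounded in $Y(P)$. At $y\in P$ this potential equals $(4\pi\,e\cdot k)^{-1}$. Here $y+k\in\gamma$, the vector $k$ is null, and $e$ is the velocity of $\gamma$ at $y+k$.

Suppose that $U$ is a function with future causal gradient, negative on $P$ and positive on $\gamma$, and fractional linear along null lines. Then
\[
(k\cdot\nabla U(y))\,(k\cdot\nabla U(y+k))=(V-U)^2,\qquad\text{where } V(y)=U(y+k).
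\]
We have $\nabla V=(e\cdot\nabla U(y+k))\,k/(e\cdot k)$. Also $2(e\cdot n)(e\cdot k)\ge n\cdot k$ for every future causal $n$. It follows that $\theta=\arctan\sqrt{V/|U|}$ satisfies
\[
\nabla\theta\cdot\nabla\theta\ge(2\,e\cdot k)^{-2}.
\]
Where the cone from $y$ misses $\gamma$, let $V$ be the value of $U$ at the appropriate endpoint of $\gamma$. Outside $P$, let $\theta=\pi/2$. Then $\theta$ is a clock, and it gives the bound.

For the half space, take $U=t-t_0$. For $I^-(0)$, fix a future null vector $\ell$. Use $U=\ell\cdot y$ for the part of $\gamma$ in $\{\ell\cdot y>0\}$, and $U=(y\cdot y)/(\ell\cdot y)$ for the rest.
\end{proof}

\subsection{A smoothing estimate}

\begin{lemma}\label{smooth}
Let $B$ be a ball in $\R^{1+3}$. Suppose that on $2B$ the spinor $\psi$ has bounded $X$ norm and solves a Dirac equation with a bounded potential. Suppose also that $\Box\sigma=\la\beta\psi,\psi\ra$ there, and that $\sigma$ is bounded in $L^\infty\cap H^{1/4}(2B)$. Then there is an absolute constant $\delta>0$ such that
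\[
\Big|\int\zeta\sigma\la\beta\psi,w\ra\Big|\lesssim N^{-\delta}\|w(0)\|_{L^2}
\]
for $\zeta\in C_c^\infty(B)$ and all free waves $w$ of frequency at least $N$.
\end{lemma}

\begin{proof}
After localization, both spinors lie in $H_D^{0,1}$. Consider dyadic pieces with frequencies $N_1\le N_2$. It suffices to gain a power of $N_2$, which we rename $N$. Fix $\delta\ll\kappa\ll1$.

If $N_1\le N^{1/10}$, use $\sigma\in H^{1/4}$ and Bernstein's inequality. Otherwise, discard modulations above $N^{1/20}$. This costs $N^{-1/20}$, because $\sigma$ is bounded.

Next, decompose both spinors into caps of size $N^{-\delta}$. Pairs of nearly parallel caps contribute $O(N^{-\delta})$, by the null structure and the boundedness of $\sigma$. There are $O(N^{4\delta})$ other pairs. Each of them sees only the part of $\sigma$ where
\[
|\tau^2-|\xi|^2|\gtrsim N_1N^{1-2\delta}.
\]

Suppose that $N_1\le N^{1-\kappa}$. By \eqref{dfs0}, $\sigma$ is locally the sum of a function in $H^{1/2-\ve,b}$ and a solution of $\Box\sigma=0$. The latter is negligible at these modulations. So the relevant part of $\sigma$ has $L^2$ norm $\lesssim N^{\ve+\delta}(NN_1)^{-1/2}$. The low frequency spinor has $L^2L^\infty$ norm $\lesssim N_1^{1+\ve}$, by Strichartz. The total is $N^{2\ve+5\delta}(N_1/N)^{1/2}$, which is acceptable.

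Suppose that $N_1>N^{1-\kappa}$. Up to a factor $N^{C\kappa}$ and negligible errors, the relevant part of $\sigma$ is bounded by
\[
V=\min\big(1,\ N^{-2}|\rho|*k_N\big),
\]
where $k_N$ is a normalized bump at scale $N^{-1+C\kappa}$. By $TT^*$, Schur's test and transference, the norm of $u\mapsto\int V|u|^2$ at these frequencies is at most
\[
N^{C\kappa}\sup_{z'}\int N^3\la Nt\ra^{-1}\la N(|t|-|x|)\ra^{-10}\,V(z+z')\,dz .
\]
The region $|t|\le N^{-3/4}$ contributes $N^{-1/2}$, since $V\le1$. As in \eqref{shell}, the integral of $|\rho|$ over a shell of length $T$ and thickness $1/N$ is $\lesssim(T/N)^{1/2}$. So each dyadic region $|t|\sim T\ge N^{-3/4}$ contributes $N^{C\kappa}(NT)^{-1/2}$. The total is $N^{C\kappa-1/8}$.
\end{proof}

\section{Compact Solutions}\label{s5}

Let $\cA$ be the class of triples $U=(\psi,\sigma,x(\cdot))$ that satisfy the hypotheses of Theorem \ref{liou}, with $v$, $C_0$ and a bound for the charge fixed. The integral $E*\rho$ converges by \eqref{L2}. The class is invariant under scaling and translation.

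Let $w$ be a free wave with data in $\{|x|\le A\}$, and suppose that $x(0)=0$. By the Huygens principle, $w$ is supported in a shell. On this shell $|\sigma|\lesssim1/|t|$ for $|t|\gg A$. By \eqref{shell},
\begin{equation}\label{tail}
\int_{t<-R}|\sigma\la\beta\psi,w\ra|\lesssim(A/R)^{1/2}\|\psi(0)\|_{L^2}\|w(0)\|_{L^2}.
\end{equation}
Thus any solution of the Dirac equation with $|\sigma|\le C_0/d$ has a weak incoming limit $\psi^-$, which is a free wave. For $U\in\cA$ we have $\psi^-=0$, so $\la\psi(0),w(0)\ra=\int_{t<0}\la i\sigma\beta\psi,w\ra$.

\begin{lemma}\label{comp}
Let $U_n\in\cA$ with $x_n(0)=0$, and suppose that the $\sigma_n$ are uniformly bounded on each bounded time interval. Then along a subsequence, $\psi_n\to\psi$ in $C_{loc}((-\infty,0];L^2_{loc})$, $\sigma_n\to\sigma$ in $L^2_{loc}$, and the curves converge locally uniformly. The limit lies in $\cA$.
\end{lemma}

\begin{proof}
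Fix a ball and split $E*\rho_n$ according to the distance $R$ of the source. For large $R$, only sources near the backward shell of the ball matter, and there $|\sigma_n|\lesssim1/R$. By \eqref{dfs0} and scaling, the part of frequency $\mu$ has local $L^2$ norm $\lesssim(\mu R)^\ve\mu^{-1/2}$. By \eqref{L2}, this norm is also $\lesssim R^{-1/2}$. Hence $\sigma_n$ is bounded in $H^{1/4}_{loc}$.

Test $\psi_n$ against a free wave with localized, high frequency data. Times before $-R$ contribute little, by \eqref{tail}. The remaining times contribute little, by Lemma \ref{smooth}. So $\psi_n$ is locally compact. The conditions $\sigma=E*\rho$ and $\psi^-=0$ pass to the limit, by \eqref{L2} and \eqref{tail}.
\end{proof}

\begin{lemma}\label{point}
For each $C_1$ there are $R_1,\eta>0$ with the following property. Let $U\in\cA$. For almost every $z=(t,x)$ such that $|\sigma(z)|\ge\frac12$ and $|\sigma|\le C_1\la r\ra^{-1}$ on the backward cone of $z$, we have
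\[
\|\psi(t-R_1)\|_{L^2(B(x,R_1))}\ge\eta .
\]
\end{lemma}

\begin{proof}
Put $Z(r)=\int_0^rr'\Pi_-L\psi\,dr'$, so that $|\p_rZ|=|\sigma||rg|$. By \eqref{transport}, $DG=rb+Z$. By \eqref{total}, the sources with $r<R$ contribute to $4\pi\sigma(z)$ the amount
\begin{equation}\label{conef}
\int_{\S}\la\beta(Rb+Z),G\ra\big|_{r=R}\,d\omega-2\operatorname{Re}\int_0^R\!\!\int_{\S}\la\beta Z,g\ra\,d\omega\,dr .
\end{equation}
This holds for almost every $z$, by mollification.

As $R\to\infty$, both $G(R)$ and $Z(R)$ converge in $L^2(\S)$, by the flux bound. So $Rb(R)$ converges in $H^{-1}(\S)$. Its limit is the incoming radiation field, which is zero. By Fatou's lemma, $Rb(R)$ is bounded in $L^2(\S)$ along a sequence. Hence the term $Rb$ drops out, and $DG(\infty)=Z(\infty)$.

Hardy's inequality gives $\|\int_r^\infty|g|\,dr'\|_{L^2(dr)}\le2\|rg\|_{L^2(dr)}$. Therefore
\[
|\sigma(z)|\lesssim\|Z(\infty)\|_{L^2}^2+\iint|\sigma||rg|\Big(\int_r^\infty|g|\Big)\lesssim\Big(\iint\la r\ra^{-1/2}|rg|^2\Big)^{1/2}.
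\]
So a definite amount of flux crosses the cone in $r\le R_1$. That flux is at most the charge in $B(x,R_1)$ at time $t-R_1$.
\end{proof}

The next lemma is linear. It says that charge cannot collapse at a self-similar rate.

\begin{lemma}\label{noss}
For each $\ve>0$ there is $\delta=\delta(\ve,v,C_0)>0$ with the following property. Let $\psi$ have unit charge and solve $L\psi=i\sigma\beta\psi$ for $t\le t_1$, where $\sigma$ is real, locally bounded, and $|\sigma|\le C_0/d$. Assume:
\begin{enumerate}
\item at time $t_1$, the charge outside $B(x(t_1),\delta T)$ is at most $\delta$;
\item the radiation field of $\psi^-$ has norm at most $\delta$ on the set $|s-t_1+x(t_1)\cdot\omega|\le T/\delta$.
\end{enumerate}
Then at time $t_1-T$, at least $3/4$ of the charge lies in $B(x(t_1-T),\ve T)$.
\end{lemma}

\begin{proof}
Use a translation, a dilation and a boost of bounded velocity to send $(t_1+2\delta T,x(t_1))$ to $0$ and $(t_1-T,x(t_1-T))$ to $(-1,0)$. Put $s=1-t$. The conformal map
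\[
(\tilde t,\tilde x)=\frac{2(s,x)}{s^2-|x|^2}-(1,0)
\]
sends $I^-(0)$ onto the diamond $|\tilde t|+|\tilde x|<1$, and sends $(-1,0)$ to the origin. It preserves the Dirac equation and all fluxes. It replaces $\sigma$ by $\tilde\sigma=\frac12(s^2-|x|^2)\sigma$.

For $|\tilde t|\le3/4$ we have $s-|x|\le8$. On this region the image of the curve has speed at most some $v'(v)<1$, and $\tilde\sigma$ is uniformly bounded away from that image.

Let $u$ solve the Dirac equation with potential $\tilde\sigma$, extended by zero outside the diamond. As data at $\tilde t=0$ take the transformed spinor, also extended by zero. Then $u$ is the transform of $\psi$ inside the diamond. Its charge outside the diamond at time $\tilde t$ is the flux through the boundary between times $0$ and $\tilde t$. For $0<\tilde t\le3/4$ this flux is at most $\delta$, by (1). The lower boundary is past null infinity, and the flux through it is that of the radiation field of $\psi^-$. So for $-3/4\le\tilde t<0$ the flux is $O(\delta)$, by (2).

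Apply Lemma \ref{carl} with $c\in(\max(v'^2,\frac12),1)$, $T'=0.7$, $T=0.75$ and $\kappa$ small. The set $\{\varphi\ge\kappa\}$ avoids the curve, and it lies outside the diamond when $|\tilde t|\ge0.7$. For small $\delta$ we conclude that almost all of the charge passes within $O(\kappa^{1/2})$ of the origin. Finite speed of propagation gives the claim.
\end{proof}

For a nonzero solution of charge $Q$, define the scale $\lambda(t)$ by
\[
\int e^{-d/\lambda(t)}|\psi(t)|^2\,dx=Q/2 .
\]
Let $U^{(t)}$ be the solution translated so that $(t,x(t))$ becomes the origin, and rescaled so that $\lambda(t)$ becomes $1$.

\begin{proposition}\label{K}
Suppose that $\cA$ contains a nonzero element. Then there is a nonempty family $\cK$ of nonzero solutions, defined for all $t\in\R$ and lying in $\cA$ on each past half line, with these properties.
\begin{enumerate}
\item Each $U\in\cK$ has $x(0)=0$ and $\lambda(0)=1$, and $U^{(t)}\in\cK$ for all $t$.
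\item $\cK$ is compact, with convergence of $\psi$ in $C_{loc}(\R;L^2)$, of $\sigma$ in $L^2_{loc}$, and of the curves locally uniformly.
\item $|\sigma|\lesssim(\lambda(t)+d)^{-1}$.
\item $\lambda(t)/|t|\to0$ as $|t|\to\infty$, uniformly on $\cK$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe a selection procedure. Suppose that $U_n\in\cA$ and
\[
T_n\|\sigma_n\|_{L^\infty([t_n-T_n,t_n]\times\R^3)}\to\infty .
\]
Maximize $(t-t_n+2T_n)\|\sigma_n(t)\|_{L^\infty}$ over $[t_n-2T_n,t_n]$, up to a factor of two. Rescale at the selected time by $\|\sigma_n(t)\|_{L^\infty}^{-1}=o(T_n)$. The rescaled potentials are bounded by $4$ on longer and longer past intervals. They exceed $1/2$ within distance $2C_0$ of the curve. By Lemmas \ref{comp} and \ref{point}, a subsequence converges to a nonzero element of $\cA$.

A nonzero element of $\cA$ has $\sigma\ne0$, so the procedure applies to it with $T_n\to\infty$. Applying it to a minimizing sequence, we find a nonzero $U\in\cA$ of least charge. By minimality:

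\smallskip
$(*)$ If rescalings of $U$ converge as in Lemma \ref{comp} to a nonzero limit, then the spinors converge strongly in $L^2(\R^3)$.
\smallskip

Extend $\psi$ to $t>0$ as a free wave $\psi^+$. Lemma \ref{noss} with $t_1=0$ gives $\lambda(t)=o(|t|)$ as $t\to-\infty$. Consequently, for fixed $A$, the radiation field of $\psi^+$ on the set $|s-t+x(t)\cdot\omega|\le A\lambda(t)$ tends to zero as $t\to-\infty$. So for such $t$ we may apply Lemma \ref{noss} in both time directions.

Let $t_n\to-\infty$. We claim that the potentials of $U^{(t_n)}$ are uniformly bounded on bounded time intervals. Otherwise, the selection procedure and $(*)$ give bounded times $t_n'$ at which all but $o(1)$ of the charge lies in a ball of radius $o(1)$. If $t_n'\to0$, this contradicts $\lambda(0)=1$, by finite speed of propagation. If $|t_n'|\gtrsim1$, it contradicts $\lambda(0)=1$ by Lemma \ref{noss} or its time reversal.

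Thus $U^{(t_n)}$ has a convergent subsequence. The limit is nonzero, since $\lambda(0)=1$. By $(*)$ the convergence is strong. Let $\cK$ be the set of all such limits. Properties (1), (2) and (3) follow. The charge of $U^{(t)}$ is uniformly tight as $t\to-\infty$. Hence Lemma \ref{noss}, in both directions, gives (4).
\end{proof}

\section{Vanishing of the Meson Radiation}\label{s6}

Let $U\in\cK$ and $p(t)=(t,x(t))$. By Proposition \ref{K}, for large $|t|$ almost all of the charge is at distance $o(|t|)$ from the curve. Hence
\begin{equation}\label{nonrad}
\la\psi(t),w(t)\ra\to0\quad\text{as }t\to\pm\infty,\qquad\text{for every free wave }w .
\end{equation}
For the same reason, almost all of the flux through a spacelike surface containing $p(t)$ passes within $O(\lambda(t))$ of $p(t)$. That is,
\begin{equation}\label{tight}
\|\psi\|_{X(d>R\lambda)}\to0\quad\text{as }R\to\infty,\ \text{uniformly on }\cK .
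\end{equation}

Let $\cE(t)$ be the complement of $J^+(p(t+\lambda(t)))\cup J^-(p(t-\lambda(t)))$. By \eqref{ext}, $\|\sigma\|_{Y(\cE(t))}\lesssim1$. Write $\delta_hf=f(\cdot+h)-f$. We claim that
\begin{equation}\label{unif}
\|\delta_h\psi\|_{X(\cE(0))}\to0\quad\text{as }h\to0,\ \text{uniformly on }\cK .
\end{equation}
This follows from \eqref{en}. Far from the origin, the source $\delta_h\sigma\,\beta\psi$ is small in $N$, by \eqref{tight}. On bounded sets it is small in $L^2$, by compactness.

\begin{proposition}\label{reg}
Let $U\in\cK$ satisfy $\inf\lambda>0$. Then $\p_t^k\psi\in X$ for every $k$, and all derivatives of $\psi$ and $\sigma$ are bounded.
\end{proposition}

\begin{proof}
Put $\chi=\delta_h\psi$, $\tau=\delta_h\sigma$ and $\psi_h=\psi(\cdot+h)$. Then
\[
L\chi=i\sigma\beta\chi+i\tau\beta\psi_h,\qquad \tau=E*\operatorname{Re}\la\beta(\psi+\psi_h),\chi\ra .
\]
Define the finite quantities
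\[
\mathcal D=\|\chi\|_X,\qquad \mathcal Y=\sup_t\|\tau\|_{Y(\cE(t))},\qquad \mathcal N=\sup_t\|\tau\beta\psi_h\|_{N(\cE(t))}.
\]
Every spacelike Cauchy surface lies in some $\cE(t)$. So \eqref{en} gives the first of the bounds
\begin{equation}\label{DYN}
\mathcal D\lesssim\sup_t\|\chi(t)\|_{L^2}+\mathcal N,\qquad \mathcal Y\lesssim\mathcal D+\mathcal N .
\end{equation}
For the second, use Proposition \ref{bil} for the sources in $\cE(t)$, and Lemma \ref{past} for the sources in the past cone.

\emph{Step 1: the term $\mathcal N$.} Rescale so that $\lambda(t)=1$. This increases $|h|$ by at most a constant factor. By \eqref{tight} and \eqref{unif}, on $\cE(t)$ the spinor $\psi_h$ is the sum of a bounded function supported in a fixed ball $B$ and a term of $X$ norm at most $\ve$. Hence
\[
\mathcal N\le\ve\mathcal Y+C_\ve\sup\|\tau\|_{L^2(B)} .
\]
Now decompose $\psi+\psi_h$ in the same way in the formula for $\tau$, with a smaller error $\ve'$, and use \eqref{L2}. On $B$, this writes $\tau$ as a term of size $\ve'\mathcal D$ in $L^2$ plus a term of size $C_{\ve'}\mathcal D$ in $H^1$. Also $\|\tau\|_{H^{-1}(B)}\lesssim|h|$. By interpolation and \eqref{DYN}, for every $\ve>0$,
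\begin{equation}\label{Nsmall}
\mathcal N\le\ve\mathcal D+C_\ve|h|,\qquad \mathcal Y\lesssim\mathcal D+|h| .
\end{equation}
By \eqref{unif}, $\mathcal D\to0$ as $h\to0$, and hence $\mathcal Y\to0$. So the mollification $\sigma_\eta$ of $\sigma$ at scale $\eta$ converges to $\sigma$ in $Y(\cE(t))$, uniformly in $t$.

\emph{Step 2: the term $\|\chi(t)\|_{L^2}$.} Let $h$ point in the time direction. Translate $p(t)$ to the origin, and write $\lambda=\lambda(t)$. Let $\tilde\sigma$ be a smooth cutoff of $\sigma_\eta$ to the part of a slightly enlarged $\cE$ where $|t|\le(1-\delta)|x|+C\lambda$. By Step 1 and \eqref{ext}, we can choose $\eta$ and $\delta$ so that $\|\sigma-\tilde\sigma\|_{Y(\cE)}\le\ve$. Moreover,
\[
|\tilde\sigma|+|\nabla_{t,x}\tilde\sigma|\le C_\ve(\lambda+|x|)^{-1}.
\]
Let $\tilde\chi$ solve $L\tilde\chi=i\tilde\sigma\beta\tilde\chi$ with $\tilde\chi(0)=\chi(0)$. Then $\|\chi-\tilde\chi\|_{X(\cE)}\lesssim\ve\mathcal D+\mathcal N$.

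Take a free wave $w$ of unit charge and split it as in \eqref{split}. Integrate $\la\chi,w_+\ra$ to $t=+\infty$ and $\la\chi,w_-\ra$ to $t=-\infty$. By \eqref{nonrad} there are no boundary terms, and both integrals are supported in $\cE$. Thus
\[
|\la\chi(0),w(0)\ra|\le\sum_\pm\Big|\int_{\pm t>0}\tilde\sigma\la\beta\tilde\chi,w_\pm\ra\Big|+C(\ve\mathcal D+\mathcal N).
\]
Write $\tilde\chi=\chi_1+\p_t\chi_2$, where $\chi_1$ is a time average of $\tilde\chi$ at scale $1/A$. On the supports of the two integrals,
\[
\|\chi_1\|_X\lesssim A|h|+\ve\mathcal D+\mathcal N,\qquad \|\chi_2\|_X\lesssim\mathcal D/A .
\]
The term with $\chi_1$ is bounded by Lemma \ref{basic}. For $\chi_2$, use the identity
\[
2\beta\p_t\chi_2=L(\beta\chi_2)+\beta L\chi_2
\]
and integrate by parts, recalling that $Lw_\pm=0$. By \eqref{mor}, the result is at most $C_\ve\mathcal D/A$.

Choose $\ve$ small and then $A$ large. With \eqref{DYN} and \eqref{Nsmall}, we obtain $\mathcal D+\mathcal Y\lesssim|h|$.

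\emph{Step 3: higher derivatives.} Repeat the argument with $\chi=\delta_h\p_t^k\psi$ and $\tau=\delta_h\p_t^k\sigma$. The linear terms are the same. All other terms are $O(|h|)$, by induction, Lemma \ref{basic}, Proposition \ref{bil} and Lemma \ref{past}. So $\p_t^k\psi\in X$, and by \eqref{L2} $\p_t^k\sigma$ is uniformly locally in $L^2$. Spatial derivatives follow from the elliptic equations
\[
\alpha\cdot\nabla\psi=i\sigma\beta\psi-\p_t\psi,\qquad \Delta\sigma=\p_t^2\sigma-\rho .\qedhere
\]
\end{proof}

The radiation of the meson field is described by the distribution
\[
F(s,\omega)=\int\rho(t,x)\,\delta(s-t+x\cdot\omega)\,dx\,dt .
\]
Testing $F$ with a function in $C_c^\infty$ pairs $\rho$ with a function that is $O(\la x\ra^{-1})$ and supported in $|t|\le|x|+C$. By \eqref{ext} and \eqref{tight}, $F$ is well defined and depends continuously on $U\in\cK$. If $\p_sF=0$, then $E*\rho=E^{adv}*\rho$.

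\begin{proposition}\label{energy}
There is $U\in\cK$ with $\p_sF=0$ and $\sup\lambda\le2$.
\end{proposition}

\begin{proof}
Start from any element of $\cK$. Maximize $(T-|t|)/\lambda(t)$ over $|t|\le T$, rescale at the maximum, and let $T\to\infty$. This gives an element with $\lambda\ge1/2$, to which Proposition \ref{reg} applies.

Let $\zeta(t)$ equal $1$ on $[-T,T]$ and vanish outside $[-T-\ell,T+\ell]$. Let $F_\zeta$ be defined like $F$, with $\zeta\rho$ in place of $\rho$. The energy of the wave emitted by $\zeta\rho$ is
\begin{equation}\label{radE}
c\|\p_sF_\zeta\|_{L^2}^2=\int\zeta\rho\,\p_tE*(\zeta\rho)=\int\zeta\rho\,\p_t\sigma-\int\zeta\rho\,E*\p_t\big((1-\zeta)\rho\big).
\end{equation}
By the Dirac equation,
\[
\int\rho\,\p_t\sigma\,dx=\frac{d}{dt}\operatorname{Im}\int\psi^\dagger\p_t\psi\,dx .
\]
So the first term on the right of \eqref{radE} is bounded by $\|\p_t\psi(t)\|_{L^2}$ on the two transition strips.

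In the second term, the interactions that take place within one strip are at most
\[
C_\ell\sup_{\text{strip}}|\psi|\,(|\psi|+|\p_t\psi|).
\]
All other interactions have source and target separated by a horizontal plane. By Lemmas \ref{basic} and \ref{past}, they are $\lesssim\ell^{-1}+\|\p_t\psi\|_{X(t\le-T)}$. Letting $T\to\infty$, we get $\p_sF\in L^2$.

Suppose that $\lambda(t_n)$ is bounded along some sequence $|t_n|\to\infty$. Then any limit of $U^{(t_n)}$ has $\p_sF=0$.

Otherwise $\lambda(t)\to\infty$ in both directions. By \eqref{tight} and \eqref{unif}, $\|\delta_h\psi\|_{X(|t|\ge T)}\to0$ for each fixed $h$. Interpolating with Proposition \ref{reg}, we see that $\|\p_t\psi\|_{X(|t|\ge T)}$ and $\sup_{|t|\ge T}|\psi|$ tend to zero. Let $T\to\infty$ and then $\ell\to\infty$ in \eqref{radE}. We get $\p_sF=0$.

So the subset of $\cK$ where $\p_sF=0$ is nonempty, closed and invariant. Take an element of it. For each $A$ there is a time $t$ such that $\lambda\le2\lambda(t)$ on $[t-A\lambda(t),t+A\lambda(t)]$. Indeed, otherwise we could double the scale repeatedly and obtain times $t_k$ with $\lambda(t_k)\to\infty$ and $|t_k|\lesssim_A\lambda(t_k)$. That contradicts Proposition \ref{K}(4). Let $A\to\infty$ and take a limit of $U^{(t)}$.
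\end{proof}

\section{Proof of the Liouville theorem}\label{s7}

Suppose that Theorem \ref{liou} fails, and let $U$ be given by Proposition \ref{energy}. We shall show that $U$ is static, and then that it is zero.

\subsection{Estimates away from the curve}

\begin{lemma}\label{symbol}
For each $k$ and for $d$ large enough,
\[
|\p^k\psi|\lesssim d^{-3/2-k},\qquad |\p^k\sigma|\lesssim d^{-1-k}.
\]
\end{lemma}

\begin{proof}
Call a ball of radius $c\,d(z)$ centered at $z$ a Whitney ball, where $c$ is small. We measure all norms on such a ball after rescaling it so that $d(z)=1$. In these units $\sigma$ is bounded, and $\psi$ is bounded locally in $H_D^{0,1}$.

Fix a Whitney ball $B$ centered at time $0$, and consider the tube $\mathcal T=\{d\le c(1+|t|)\}$. The curve is uniformly timelike. So the null directions through $B$ that meet $\mathcal T$ in the past are uniformly separated from those that meet it in the future. Let $a(D)$ be a smooth space-time multiplier of order zero, equal to $0$ near the first set of directions and to $1$ near the second. Let $P_\mu$ project to space-time frequency $\mu$.

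Since $\p_sF=0$ and \eqref{nonrad} holds, both fields equal their retarded and their advanced Duhamel integrals. Hence
\begin{gather*}
P_\mu\sigma=K_\mu*\rho,\qquad P_\mu\psi=(\p_t-\alpha\cdot\nabla)K_\mu*(i\sigma\beta\psi),\\
K_\mu=P_\mu\big(a(D)E+(1-a(D))E^{adv}\big).
\end{gather*}
For $z\in B$ and $y\in\mathcal T$, nonstationary phase shows that $K_\mu(z-y)$ and its derivatives are $O((\mu\la y\ra)^{-A})$ for every $A$. So the sources in $\mathcal T$ contribute $O(\mu^{-A})$. The other sources lie in $O(1)$ Whitney balls of each dyadic size $R\gtrsim1$. For such a ball, the frequency $\mu$ becomes $\mu R$.

We first apply this to $\sigma$. As in Lemma \ref{comp}, the bounds \eqref{dfs0} and \eqref{L2} give $\sigma\in H^{1/4}(B)$. By Lemma \ref{smooth}, a ball of size $R$ then contributes $(\mu R)^{-\delta}$ to $P_\mu\psi$. So $\psi\in H^\delta(B)$. By interpolation with $H_D^{0,1}$, we get $\psi\in H_D^{s,b}(B)$ for some $s>0$.

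Now suppose that $\psi\in H_D^{s,b}$ on all Whitney balls with $d$ large. We improve $s$. At output frequency $\mu$, split the lower frequency factor of $\rho$ at $\mu'=\mu^{\kappa}$, with $\kappa$ small. If that factor has frequency below $\mu'$, the product lies in $H^{s,0}$ with a loss $\mu'^{C}$. If it has frequency above $\mu'$, then \eqref{dfs} gains a power of $\mu'$. So $\rho\in H^{s-1/2+\ve,b-1}$ locally, for some $\ve=\ve(s)>0$. The representation formula gives $\sigma\in H^{s+1/2+\ve,b}(B)$. The sum over $R$ converges, because $L^2\times\dot H^{1/2}$ is scale invariant.

Next split $\sigma$ at frequency $\mu'$ in the product $\sigma\beta\psi$. The part above $\mu'$ gains a power of $\mu'$, by \eqref{dfs} and the improved bound for $\sigma$. The part below $\mu'$ gains $\mu'^C\mu^{b-1}$. Indeed, such an interaction either has an angle $\lesssim\mu'/\mu$ or has modulation $\gtrsim\mu$. So $\psi\in H_D^{s+\ve',b}(B)$, where $\ve'>0$ is bounded below for $s$ in compact subsets of $(0,\infty)$. Iterating gives spatial regularity of every order. The equations give the time derivatives.
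\end{proof}

Rescale $U$ about any sequence of points on the curve, by factors tending to infinity. Since $\lambda\le2$, the charge concentrates on the limiting curve $y(t)$. Along a subsequence, $\rho$ converges to a measure $a(t)\delta_{y(t)}$ with $a$ bounded. The function $F=F(\omega)$ is unchanged by these rescalings, and it passes to the limit by \eqref{tight}. Thus
\[
\frac{a(t)}{1-\omega\cdot y'(t)}=F(\omega)\qquad\text{for almost all }(t,\omega).
\]
Either $F=0$ and $a=0$, or $F$ determines constant values of $a$ and $y'$. In the second case we apply a Lorentz transformation so that $y'=0$.

In both cases there is a constant $c\in\R$ such that every rescaled limit of $\sigma$ equals $c/|x|$. Take any point of the curve as origin and put $r=|x|$. By Lemma \ref{symbol}, uniformly in the choice of origin,
\begin{equation}\label{coul}
|\p^k(\sigma-c/r)|=o(r^{-1-k})\qquad\text{for }|t|<r,\ r\to\infty .
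\end{equation}

\subsection{The equation at spatial infinity}
Applying $\p_t-\alpha\cdot\nabla$ to the Dirac equation gives
\[
(\Box+W)\psi=0,\qquad W=\sigma^2-i(\p_t\sigma-\alpha\cdot\nabla\sigma)\beta .
\]
For $\sigma=c/r$ this potential is $W_0=r^{-2}(c^2-ic(\alpha\cdot\omega)\beta)$, which is Hermitian. In the region $|t|<r$, put $r=e^s\cosh\vartheta$ and $t=e^s\sinh\vartheta$. For any $u$, the function $\varphi=ru$ satisfies
\begin{equation}\label{ode}
\p_s^2\varphi=A\varphi-e^{2s}r(\Box+W_0)u,\qquad A=\p_\vartheta^2+\frac{-\Delta_{\S}+r^2W_0}{\cosh^2\vartheta}.
\end{equation}
The operator $A$ is self adjoint on $\mathcal H=L^2(\R\times\S)$.

Let $\mathbf K$ be Dirac's spin--orbit operator, so that $-\Delta_{\S}=\mathbf K^2-\beta\mathbf K$. Then
\[
-\Delta_{\S}+r^2W_0=\Gamma^2-\Gamma,\qquad \Gamma=\beta\mathbf K+ic(\alpha\cdot\omega)\beta,\qquad \Gamma^2=\mathbf K^2+c^2 .
\]
The eigenvalues of this operator are $\nu(\nu+1)$, with $\nu\in\{\gamma,\gamma-1\}$ and $\gamma=\sqrt{j^2+c^2}$, $j\ge1$. On each eigenspace $A$ is a P\"oschl--Teller operator. Its spectrum is $(-\infty,0]$ together with the simple eigenvalues $(\nu-n)^2$, for integers $0\le n<\nu$.

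Hence the positive spectrum of $\sqrt A$ can accumulate only at integers. For the scalar field we use \eqref{ode} with $c=0$, and then this spectrum consists of the positive integers.

We call $|\vartheta|\le1$ the \emph{middle region}. By interpolation with Lemma \ref{symbol}, an $L^2$ decay rate there gives the same pointwise rate for all derivatives, up to an arbitrarily small loss in the exponent.

\begin{lemma}\label{odel}
Suppose that $\varphi''=A\varphi+g$ for $s\ge s_0$, with $\|\varphi\|\le Ce^{-as}$ and $\|g\|\le Ce^{-a's}$. Let $0<a<\kappa<a'$. Then
\[
\varphi=e^{-s\sqrt A}\mathbf v+O(e^{-\kappa s}),\qquad \mathbf v\in1_{[a^2,\kappa^2)}(A)\mathcal H .
\]
The bounds for $\mathbf v$ and for the error depend only on $C,a,\kappa,a',s_0$. If $\varphi=O(e^{-\kappa s})$ in the middle region, with any constant, then $\mathbf v=0$.
\end{lemma}

\begin{proof}
On the spectral subspace $A<\kappa^2$, integrate from $s=\infty$. The only homogeneous solutions with the assumed decay are those displayed. On the subspace $A\ge\kappa^2$, use the Dirichlet Green function on $[s_0,\infty)$.

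For the last claim, project onto one angular eigenspace. Only finitely many exponents remain, and all of them are less than $\kappa$. Their eigenfunctions solve an ODE in $\vartheta$, so they do not vanish identically on $[-1,1]$.
\end{proof}

\begin{lemma}\label{rate}
There is $\delta>0$ such that, uniformly in the choice of origin on the curve,
\[
|\p^k\psi|\lesssim r^{-3/2-\delta-k},\qquad |\p^k(\sigma-c/r)|\lesssim r^{-1-\delta-k}\qquad\text{for }|t|<r,\ r\text{ large}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_p=r\psi$, with origin at the point $p$ of the curve. Then $\varphi_p''=A\varphi_p+B\varphi_p$, where $\|B(s)\|\to0$ uniformly in $p$, by \eqref{coul}. The function
\[
\mu(s)=\sup_p\,\sup_{s'\ge s}\,e^{s'/2}\|\varphi_p(s')\|
\]
is bounded, by Lemma \ref{symbol}. Choose $\delta$ so that $\sqrt A$ has no spectrum in $[\frac12-2\delta,\frac12+2\delta]$ other than, possibly, an eigenvalue $\frac12$. That eigenvalue has finite multiplicity.

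Suppose that $e^{\delta s}\mu(s)$ is unbounded. Pick $s_n\to\infty$ at which it attains a running maximum, up to a factor of two. Pick $p_n$ and $s_n'\ge s_n$ that nearly attain $\mu(s_n)$. Rescale $\psi$ about $p_n$ by the factor $e^{s_n'}$, and divide by $\mu(s_n)$.

Use the Green functions from the proof of Lemma \ref{odel}. They show that the component of $\varphi_p$ outside the eigenspace of $\frac12$ tends to zero after this normalization, uniformly in $p$. The remaining component solves $\varphi''=\varphi/4$ in the limit. So we obtain a nonzero limit $\Psi$ that solves the Dirac equation with potential $c/r$. In the exterior cone of every point of the limiting curve, $\Psi$ is homogeneous of degree $-3/2$ about that point.

If $c=0$, this is impossible, since $\frac12$ is not an eigenvalue. If $c\ne0$, the limiting curve is the time axis. Homogeneity about two of its points gives $\p_t\Psi=0$. But static homogeneous solutions of the Dirac equation with potential $c/r$ have degree $-1\pm\gamma$ with $\gamma\ge1$. This is a contradiction.

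So $\mu(s)\lesssim e^{-\delta s}$. Since the origin is arbitrary, this gives the bound for $\psi$, with a smaller $\delta$.

Next apply Lemma \ref{odel} to $u=\p_\nu(\sigma-c/r)$, with $a=1$ and $\kappa$ slightly larger than $1$. The source $\p_\nu\rho$ is $O(r^{-4-2\delta})$. The leading term is homogeneous of degree $-2$, so it vanishes by \eqref{coul}. This gives the bound for $\p\sigma$ at time $0$, for every origin. Integrating from infinity gives it for $\sigma-c/r$ at time $0$.

It remains to pass to the full exterior cone. If $c=0$, the bounds at time $0$ for all origins already suffice. If $c\neq0$, apply the bound in the middle regions of two points of the curve at time distance $\sim R$. Comparing the two Coulomb fields shows that their centers differ by $O(R^{1-\delta})$, after decreasing $\delta$. This gives the bound for all $|t|<r$.
\end{proof}

\subsection{The scale is bounded below}
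Let $a_*$ be the supremum of the exponents $a$ such that $|\psi|\lesssim d^{-a}$ for large $d$.

\begin{lemma}\label{scale}
We have $a_*<\infty$ and $\inf\lambda>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{rate}, $\|B(s)\|\lesssim e^{-\delta s}$. Suppose that $a_*=\infty$. Take $h(s)=k(s+e^{-\delta s})$. For $w$ supported in $s\ge s_0$ with $s_0$ large, the commutator identity gives
\[
\int\|e^h(\p_s^2-A)e^{-h}w\|^2\,ds\ge\int(4h''h'^2-h'''')\|w\|^2\,ds\gtrsim k^3\int e^{-\delta s}\|w\|^2\,ds .
\]
Apply this to a cutoff of $e^h\varphi_p$, absorb $B$, and let $k\to\infty$. We find that $\varphi_p=0$ for $s\ge s_0+1$, for every $p$.

So $\psi$ is supported in a tube $d\le R$. Apply Lemma \ref{carl} about any point of the curve, with $c$ close to $1$ and $T'$ large. It gives $\psi=0$, a contradiction.

Thus $a_*<\infty$. Apply Lemma \ref{odel} to $\varphi_p$, with $a$ slightly below $a_*-1$ and $\kappa$ slightly above $a_*-1$. We obtain vectors $\mathbf v_p$, with errors that are uniform in $p$. These vectors do not all vanish, by the definition of $a_*$.

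Changing the origin changes $\varphi_p$ in the middle region by a term with almost one more power of decay. By the last claim of Lemma \ref{odel}, $\mathbf v_p=\mathbf v\ne0$ is therefore independent of $p$. By the same claim, the norm of $e^{\kappa s}e^{-s\sqrt A}\mathbf v$ in the middle region is unbounded in $s$.

Hence there is a fixed large $s_1$ near which $\varphi_p$ is bounded below in the middle region, uniformly in $p$. So a definite amount of charge lies at a fixed distance from the curve, near every point $p$. If $\lambda(t_n)\to0$, then Proposition \ref{K} would force the charge to concentrate on the curve at all times within bounded distance of $t_n$. This is a contradiction.
\end{proof}

By Proposition \ref{reg}, $U$ is now smooth with bounded derivatives. The bounds of Lemmas \ref{symbol} and \ref{rate} hold for all $r\ge1$.

\subsection{The center stays near a line}
Fix an origin on the curve. Say that a pair $(\chi,\tau)$ has \emph{order $\ge b$} if
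\[
\chi=O(r^{-3/2-b+\ve}),\qquad \tau=O(r^{-1-b+\ve})
\]
in the middle region, for every $\ve>0$. We consider two kinds of pairs. The first are the derivatives $\p_qU$, for $q\in\R^{1+3}$. The second are the differences $U(\cdot+q)-U$, for $q$ within a fixed distance of the curve.

By Lemma \ref{rate}, the differences satisfy
\[
|\p^k\chi|\lesssim r^{-3/2-\delta-k},\qquad |\p^k\tau|\lesssim r^{-1-\delta-k},
\]
\emph{uniformly in $q$}, because the Coulomb terms cancel. The derivatives satisfy the same bounds for $|q|\le1$. In both cases,
\begin{equation}\label{lin}
\begin{aligned}
|(\Box+W_0)\chi|&\lesssim r^{-2-\delta}|\chi|+r^{-3/2-\delta}(|\p\tau|+|\tau|/r),\\
|\Box\tau|&\lesssim r^{-3/2-\delta}|\chi| .
\end{aligned}
\end{equation}
We have $|\p\tau|\lesssim e^{-s}\cosh\vartheta\,|\nabla_{s,\vartheta,\omega}\tau|$. The factor $\cosh\vartheta$ is absorbed by the coefficient $r^{-3/2-\delta}$. The derivative costs an arbitrarily small loss in the exponent, by interpolation.

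So if $e^{s/2}r\chi$ and $r\tau$ are $O(e^{-bs})$ in $\mathcal H$, then the sources in \eqref{ode} decay faster by a factor $e^{-\delta s/2}$. Iterate Lemma \ref{odel}, using its last claim at each step. We obtain the following, with $\delta_1=\delta/8$.

\smallskip
$(**)$ If such a pair has order $\ge b$, then it equals a leading term, with exponents in $[b-\delta_1,b+\delta_1)$, plus an error that is $O(e^{-(b+\delta_1)s})$ in $\mathcal H$. The coefficient $\mathbf v$ of the leading term and the error are bounded uniformly in $q$, and uniformly in the choice of origin on the curve.
\smallskip

In particular, the order does not depend on the origin.

Suppose that the curve stays within a bounded distance of a subspace $H\subset\R^{1+3}$. This is true for $H=\R^{1+3}$. Let $b$ be the least order of $\p_qU$ for $q\in H$, and suppose that $b<\infty$. By $(**)$, the coefficient $\mathbf v_q$ of $\p_qU$ is a linear function of $q\in H$, and it is not identically zero.

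Let $q(t)\in H$ be within a bounded distance of $p(t)$. By Taylor's formula, the difference $U(\cdot+q(t))-U$ has order $\ge b$. It differs from $\p_{q(t)}U$ by a pair of order $\ge b+1$. So its coefficient is $\mathbf v_{q(t)}$, which is bounded in $t$ by $(**)$. Hence the curve stays within a bounded distance of the smaller subspace $\{q\in H:\mathbf v_q=0\}$.

After finitely many steps we reach a subspace $H$ such that $\p_qU$ has infinite order for all $q\in H$. We have $H\ne\{0\}$, because the curve is unbounded. By $(**)$ at every origin,
\begin{equation}\label{flat}
|\p_qU|+|\p\p_qU|\lesssim_A\la d\ra^{-A}\qquad\text{for all }A\text{ and all }q\in H .
\end{equation}
The subspace $H$ contains no spacelike vector. Otherwise, integrating \eqref{flat} along that vector would give $a_*=\infty$. So $H$ is a line. It is timelike, because the curve is uniformly timelike. After a Lorentz transformation, $H$ is the time axis.

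\subsection{The solution is static}
Suppose that $a$ is large and at distance at least $1/4$ from $\mathbb Z+\frac12$. We claim that
\begin{equation}\label{cyl}
a\|r^{a-1}u\|+\|r^a\p u\|\lesssim\|r^{a+1}\Box u\|,
\end{equation}
where the norms are in $L^2(\R^{1+3})$, for smooth $u$ that has compact support in time and decays rapidly in $r$.

To prove this, take the Fourier transform in $t$, with dual variable $\xi$, and a spherical harmonic of degree $l$. Put $r=e^s$, $w=r^{a+1/2}u$ and $\nu=l+\frac12$. The conjugated operator is
\[
P=S+2a\p_s,\qquad S=-\p_s^2+\nu^2-a^2-\xi^2e^{2s}.
\]
Integration by parts gives
\begin{gather*}
\|Pw\|^2=\|Sw\|^2+4a^2\|w'\|^2+4a\|\xi e^sw\|^2,\\
(\nu^2-a^2)\|w\|^2=\la Sw,w\ra-\|w'\|^2+\|\xi e^sw\|^2 .
\end{gather*}
Since $|\nu^2-a^2|\ge a/4$, we get $a\|w\|\lesssim\|Pw\|$, and then $\nu\|w\|\lesssim\|Pw\|$. This proves \eqref{cyl}.

Let $(\chi,\tau)=\p_tU$. Everywhere in $\R^{1+3}$,
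\[
|\Box\chi|\lesssim r^{-2}|\chi|+r^{-3/2}(|\p\tau|+|\tau|/r),\qquad |\Box\tau|\lesssim r^{-3/2}|\chi| .
\]
Multiply both functions by a cutoff $\zeta(t/T)$. By \eqref{flat}, the resulting errors have weighted $L^2$ norm at most $C_aT^{-1/2}$. Take $a\in\mathbb Z+\frac14$. Apply \eqref{cyl} to $\tau$ with exponent $a$, and to $\chi$ with exponent $a+\frac12$. We obtain
\[
a\|r^{a-1/2}\zeta\chi\|\le C\|r^{a-1/2}\zeta\chi\|+C_aT^{-1/2},
\]
with $C$ independent of $a$. Fix $a>2C$ and let $T\to\infty$. Then $\chi=0$, and so $\tau=0$ by \eqref{cyl}.

Thus $U$ is static:
\[
-i\alpha\cdot\nabla\psi=\sigma\beta\psi,\qquad -\Delta\sigma=\rho .
\]
Pair the first equation with $x\cdot\nabla\psi$. Lemma \ref{rate} justifies the integrations by parts, and we obtain
\[
0=\int(\sigma+x\cdot\nabla\sigma)\rho\,dx=\int|\nabla\sigma|^2\,dx-\frac12\int|\nabla\sigma|^2\,dx .
\]
So $\sigma=0$. Then $\psi$ is a static free wave, hence zero. This contradiction proves Theorem \ref{liou}. \qed

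\section{DKG system with nonzero mass terms}\label{s8}

We now prove Theorem \ref{main}. Let $K=\{0<t<T,\ |x-x_0|<T-t\}$, and let $q(t)$ be the charge in the slice of $K$ at time $t$. This function is nonincreasing.

\begin{lemma}\label{epsreg}
If $q(t)\to0$ as $t\to T$, then $(T,x_0)$ is regular.
\end{lemma}

\begin{proof}
Consider the regions $\Omega=\{t'<t<T,\ |x-x_0|<r+T-t\}$. Choosing $t'$ close to $T$ and then $r$ small, we make the charge $\eta$ on the base of $\Omega$ as small as we like. On $\Omega$,
\[
\phi=\phi'+E*(1_\Omega\rho)-m^2E*(1_\Omega\phi),
\]
where $\phi'$ is smooth on $\overline\Omega$. Since $Y$ is translation invariant, the last term has norm at most $m^2(T-t')^2\|\phi\|_{Y(\Omega)}$, and it can be absorbed.

Let $\Lambda=1+\|\sigma\|_{Y(\Omega\cap\{t<t''\})}$ with $t''<T$. Lemma \ref{basic} and Proposition \ref{bil} give $\Lambda\le C(\phi')+C\eta\Lambda$. So $\Lambda$ is bounded uniformly in $t''$.

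Now shrink $\Omega$ so that $\Lambda\eta\ll1$. For a derivative of order $k$, assume that the lower order derivatives are bounded in $X\times Y$. The same two estimates give
\begin{align*}
\|\p^k\psi\|_X&\le C_k+C\eta^{1/2}\|\p^k\sigma\|_Y,\\
\|\p^k\sigma\|_Y&\le C_k+C\Lambda\eta^{1/2}\|\p^k\psi\|_X+C\eta\|\p^k\sigma\|_Y,
\end{align*}
on $\Omega\cap\{t<t''\}$, with $C$ independent of $k$. So all derivatives of $\psi$ are bounded in $L^\infty L^2(\Omega)$. Sobolev embedding and the Klein--Gordon equation finish the proof.
\end{proof}

Put $N(t)=\sup_{x:(t,x)\in K}|\sigma(t,x)|$. There are two cases.

\emph{Case 1: $(T-t)N(t)$ is bounded.} Suppose that $q(t)\to q_0>0$. Take $t'$ close to $T$. Solve the linear Dirac equation with potential $1_{K\cap\{t>t'\}}\sigma$, and with data $\psi(t')$ restricted to $K$. This solution has total charge $q(t')$ and agrees with $\psi$ in $K\cap\{t>t'\}$. At all later times, at most the fraction $1-q_0/q(t')$ of its charge lies outside $K$. For $t<t'$ it is a fixed free wave, so its radiation field is small on small intervals.

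Lemma \ref{noss} therefore applies at all small time scales near $T$. It applies for every admissible straight line through $(T,x_0)$, because $d\le2(T-t)$ in $K$. Two different lines give two disjoint balls, each holding $3/4$ of the charge. This is absurd. So $q_0=0$, and Lemma \ref{epsreg} applies.

\emph{Case 2: $(T-t)N(t)$ is unbounded.} Choose $t_n\to T$ at which $(T-t)N(t)$ attains a running maximum, and put $N_n=N(t_n)$. Then $|\sigma|\le N_n$ in $K\cap\{t\le t_n\}$. Replace $\psi$ by the solution with potential $1_K\sigma$ and the same data. This does not change $\psi$ in $K$.

Rescale about $(t_n,x(t_n))$ by the factor $N_n$. The rescaled cones exhaust $\R^{1+3}$. For $t\le0$, the rescaled potentials satisfy $|\sigma_n|\le\min(1,C/d)$. They have modulus at least $1/2$ at some point $z_n$ of $\{t=0\}$, and these points are bounded by \eqref{hyp}.

The retarded fundamental solution of $\Box+m^2$ is $E$ plus a function bounded by $m^2/8\pi$. Hence, by conservation of charge, $\sigma-E*(1_{t>0}\rho)$ is bounded on $[0,T)\times\R^3$. After rescaling, this difference is $O(1/N_n)$. So the masses disappear in the limit.

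The initial slice recedes to $t\sim-N_n$. On it, the rescaled spinor has charge $O(A/N_n)$ in any shell of thickness $A$, and the term $Rb(R)$ in \eqref{conef} is $O(N_n^{-1/2})$. The proofs of Lemmas \ref{comp} and \ref{point} therefore apply to this sequence, with errors that tend to zero. They produce a nonzero solution that satisfies the hypotheses of Theorem \ref{liou}. So Case 2 cannot occur.

This proves that $(T,x_0)$ is regular. Finally, suppose that the global bound in Theorem \ref{main} holds. Then \eqref{hyp} holds at $(T,x(T))$ with the given curve, and at every other point of $\{t=T\}$ with a constant curve. All these points are regular. The solution has bounded support for $t<T$, so all its derivatives are bounded there, and the local existence theorem extends it past $T$. \qed

\end{document}
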